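\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate,url,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{thmB}{THEOREM B}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\upshape (\roman{enumi})}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\sR}{{}^*\!R}
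\newcommand{\nor}{\trianglelefteq}

\begin{document}

\title[Fields of values of $2$-height zero characters]
{Fields of Values of $2$-Height Zero Characters: A Shorter Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Navarro, Ruhstorfer, Tiep and Vallejo determined the fields of values of the
$2$-height zero characters of finite groups. We give a shorter proof of their
theorem. It still depends on the classification of the finite simple groups,
but it needs no Morita equivalences, no classification of the blocks of the
exceptional groups, and none of the earlier theorems on the fields of
odd-degree characters.
\end{abstract}

\maketitle

\section{Introduction}

The degree of an irreducible character of a finite group restricts the
irrationalities among its values. Isaacs, Liebeck, Navarro and Tiep \cite{ILNT}
showed that an irreducible character of odd degree is either $2$-rational or has
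$i$ in its field of values, and the fields that occur were then found in
\cite{NT}. In block theory, the part of the odd-degree characters is played by
the characters of $2$-height zero. Their fields were determined by Navarro,
Ruhstorfer, Tiep and Vallejo \cite{NRTV}.

Write $\Q_n$ for the $n$-th cyclotomic field. The conductor of an Abelian number
field $E$ is the least $n$ with $E\subseteq\Q_n$, and $c(\chi)$ denotes the
conductor of the field of values $\Q(\chi)$ of a character $\chi$. Our purpose is
to give a simpler proof of the main theorem of \cite{NRTV}.

\begin{thmA}
Suppose that $\chi$ is an irreducible character of $2$-height zero of a finite
group, and that $c(\chi)=2^am$ with $m$ odd. Then $\Q_m(\chi)$ contains
$\Q_{2^a}$.
\end{thmA}

Denote by $\mathcal F_2$ the set of Abelian number fields $E$ whose conductor
$n=2^am$, with $m$ odd, satisfies $\langle\Q_m,E\rangle=\Q_n$. Theorem A is the
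difficult half of the following result of \cite{NRTV}. We prove the other half
too.

\begin{thmB}
A number field is the field of values of some irreducible character of $2$-height
zero if and only if it belongs to $\mathcal F_2$.
\end{thmB}

The proof in \cite{NRTV} starts with a reduction to quasi-simple groups, which
uses character correspondences in blocks and a Galois-equivariant theory of
character triples. For groups of Lie type it then uses the Morita equivalences of
\cite{BDR}, their descent to unramified rings \cite{FK}, the odd-degree theorem
of \cite{NT}, and an analysis of the isolated blocks of exceptional groups based
on \cite{KM} and later work. Theorem A would also follow from the
Alperin--McKay--Navarro conjecture \cite{N1}. The block-free form of that
conjecture is known for the prime $2$ by \cite{RS}, and a reduction of the
blockwise form appears in \cite{Ch}, but to our knowledge the latter is open.

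We work instead with a single group element. A character $\chi$ has height zero
exactly when there is an element $g$ of odd order such that $\chi(g)$ is a unit
at a prime over $2$, and $|g^G|$ and $\chi(1)$ have the same $2$-part. With this
element in hand, the reduction takes about a page. The groups of Lie type in odd
characteristic are then treated all together. Suppose that $\chi$ has height zero,
lies in the Lusztig series of $s$, and that $i\notin\Q_m(\chi)$. A parity argument
shows that $4$ does not divide the order of $s$ (Theorem \ref{order}). For every
character in such a series, $8$ does not divide the conductor (Theorem
\ref{fixed}). Theorem A for these groups follows from the two statements.

Several ingredients have earlier sources. The criterion for height zero is a
restatement of Brauer's theory of defect classes. The division of the reduction
into steps follows \cite{NRTV}, and the use of determinants adapts a standard
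argument for odd degree. Lusztig restriction has long been combined with
centralizers of $\ell$-elements and characters of central defect, notably in
\cite{BM,CE,En,KM}. Counting Galois orbits on constituents is also a familiar
device, which Hung \cite{Hu} applies to Deligne--Lusztig characters of
$p'$-degree. Our treatment of characteristic $2$ is close to that of Malle in
\cite[Proposition 2.4]{M2}.

We still need the Classification of Finite Simple Groups, and an inspection of the
character tables of the covers of the sporadic groups and five other simple groups
(Proposition \ref{tables}). That inspection is part of the computer check reported
in \cite[Section 7]{NRTV}. We rely on it and have not repeated it. Nothing else
from \cite{NRTV}, and nothing from \cite{ILNT} or \cite{NT}, is assumed.

\section{Conductors}

Blocks, defects and heights always refer to the prime $2$. We write $n_2$ for the
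$2$-part of an integer $n$, and $x=x_2x_{2'}$ for the decomposition of a group
element into its $2$-part and its $2'$-part.

Let $\mathcal G$ be the group of automorphisms of $\Q^{\rm ab}$ that fix all roots
of unity of odd order. It acts on each $\Q_n$ through a $2$-group, and it fixes
the value of any character at any element of odd order. Throughout the paper,
\begin{itemize}
\item $\tau\in\mathcal G$ raises the roots of unity of $2$-power order to the
fifth power;
\item $\sigma\in\mathcal G$ is an arbitrary element with $i^\sigma=-i$.
\end{itemize}
The only roots of unity of $2$-power order fixed by $\sigma$ are $\pm1$. We shall
prove Theorem A in the following form.

\begin{thm}\label{main}
If $\chi\in\Irr(G)$ has height zero and $\chi^\sigma=\chi$, then $\chi^\tau=\chi$.
\end{thm}

\begin{proof}[Proof of Theorem A, assuming Theorem \ref{main}]
We may assume that $a\ge2$. View $U=\Gal(\Q_{2^am}/\Q_m(\chi))$ as a subgroup of
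$(\Z/2^a\Z)^\times$. We must show that $U=1$.

Suppose that $U$ contains some $k\equiv3\pmod 4$. Extending $k$ to an element
$\sigma\in\mathcal G$ and applying Theorem \ref{main}, we get $5\in U$. Since $k$
and $5$ generate $(\Z/2^a\Z)^\times$, this gives $\Q(\chi)\subseteq\Q_m$, which is
false. Hence $U\le\langle5\rangle$. If $U\neq1$, then $a\ge3$ and $U$ contains the
involution $1+2^{a-1}$ of $\langle5\rangle$. Then
$\Q(\chi)\subseteq\Q_{2^{a-1}m}$, which is again false.
\end{proof}

For any character $\chi$ of $G$ and any $x\in G$ we have
\begin{equation}\label{tau}
\chi^\tau(x)=\chi(x_2^5x_{2'}).
\end{equation}

\begin{lem}\label{exp4}
If $\chi\in\Irr(G)$ lies in a block whose defect groups have exponent at most $4$,
then $\chi^\tau=\chi$.
\end{lem}

\begin{proof}
If $x_2^4=1$, then $\chi^\tau(x)=\chi(x)$ by \eqref{tau}. Otherwise $x_2$ lies in
no defect group, and $\chi(x)=0$ by \cite[Corollary 5.9]{N2}.
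\end{proof}

\section{Classes and Height Zero Characters}

Our reference for blocks is \cite{N2}. Congruences between algebraic integers are
taken modulo a fixed maximal ideal containing $2$. If $X\subseteq G$, then
$\hat X$ is the sum of its elements. For $\chi\in\Irr(G)$ and a class $\KC=g^G$,
the number $\omega_\chi(\hat\KC)=|\KC|\chi(g)/\chi(1)$ is an algebraic integer.
Therefore
\begin{equation}\label{ineq}
\chi(g)\not\equiv0\quad\text{implies}\quad\chi(1)_2\le|g^G|_2.
\end{equation}
We call $g$ a \emph{witness} for $\chi$ if $g$ has odd order, $\chi(g)\not\equiv0$
and $\chi(1)_2=|g^G|_2$.

\begin{lem}\label{witness}
A character $\chi\in\Irr(G)$ has height zero if and only if it has a witness $g$.
In this case, the Sylow $2$-subgroups of $C_G(g)$ are defect groups of the block
of $\chi$.
\end{lem}

\begin{proof}
Let $D$ be a defect group of the block. A defect class $\KC=g^G$ consists of
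elements of odd order, and satisfies $\omega_\chi(\hat\KC)\not\equiv0$ and
$|\KC|_2=|G:D|_2$ (see \cite[Chapter 4]{N2}). If $\chi$ has height zero, it
follows that $g$ is a witness.

Conversely, let $g$ be a witness and $\KC=g^G$. Then
$\omega_\chi(\hat\KC)\not\equiv0$, so a conjugate of $D$ centralizes $g$ by the
Min--Max Theorem \cite[Theorem 4.4]{N2}. Thus
$|G:D|_2\ge|\KC|_2=\chi(1)_2\ge|G:D|_2$, and both assertions follow.
\end{proof}

The next facts are well known.

\begin{lem}\label{ht0}
Let $\chi\in\Irr(G)$.
\begin{enumerate}
\item If $\chi$ has height zero and $\chi=\psi^G$ with $\psi\in\Irr(H)$, then
$\psi$ has height zero.
\item If $\chi$ has height zero and $N\nor G$, then the irreducible constituents
of $\chi_N$ have height zero.
\item If $Z\le Z(G)\cap\ker\chi$, then $\chi$ has height zero in $G$ if and only
if it has height zero in $G/Z$.
\end{enumerate}
\end{lem}

\begin{proof}
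For (i), let $g$ be a witness for $\chi$. We have
\begin{equation}\label{ind}
\chi(g)=\sum_h|C_G(h):C_H(h)|\,\psi(h),
\end{equation}
where $h$ runs over representatives of the $H$-classes in $g^G\cap H$. For some
$h$, the index is odd and $\psi(h)\not\equiv0$. Then
$|h^H|_2=|g^G|_2/|G:H|_2=\psi(1)_2$, so $h$ is a witness for $\psi$.

Part (ii) is a result of Murai \cite[Lemma 2.2]{Mu}.

For (iii), let $g$ have odd order. If a $2$-element $x$ centralizes $gZ$, then
$[g,x]$ is central and its order divides both $o(g)$ and $o(x)$. So $x$
centralizes $g$. Hence the classes of $g$ and $gZ$ have sizes with equal
$2$-parts. As elements of odd order of $G/Z$ lift to elements of odd order, Lemma
\ref{witness} applies.
\end{proof}

A witness lets us take determinants as though $\chi$ had odd degree.

\begin{lem}\label{det}
Let $g$ be a witness for $\chi\in\Irr(G)$, and let $C=C_G(g)$.
\begin{enumerate}
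\item If $z\in Z(G)$ and $\chi(z)=-\chi(1)$, then $z\notin C'$.
\item If $\chi^\sigma=\chi$ and $\chi^\tau=\lambda\chi$, where $\lambda$ is a
linear character with $\lambda^2=1$, then $C\le\ker\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n=o(g)$. Since $\chi(g)\not\equiv0$, some eigenvalue $\epsilon$ of $g$ has odd
multiplicity in a representation affording $\chi$. The corresponding eigenspace
affords a character $\xi$ of $C$ of odd degree, namely
$$\xi(x)=\frac1n\sum_{j=0}^{n-1}\epsilon^{-j}\chi(g^jx).$$
Let $\delta=\det\xi$. In (i) we have $\delta(z)=-1$, so $z\notin C'$.

In (ii), $\lambda(g)=1$ and $\mathcal G$ fixes $\epsilon$. The formula gives
$\xi^\sigma=\xi$ and $\xi^\tau=\lambda_C\xi$. Hence $\delta^\sigma=\delta$, so $4$
does not divide the order of $\delta$, and $\delta^\tau=\delta$. But
$\delta^\tau=(\lambda_C)^{\xi(1)}\delta=\lambda_C\delta$.
\end{proof}

We recall the structure of blocks with a central defect group
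\cite[Theorems 9.10 and 9.12]{N2}. Let $A$ be a central $2$-subgroup of a finite
group $H$. The blocks of $H$ with defect group $A$ correspond to the characters
$\zeta\in\Irr(H/A)$ of defect zero. The block of $\zeta$ consists of the
characters $\zeta_\mu$, for $\mu\in\Irr(A)$, where
$$\zeta_\mu(x)=\begin{cases}\mu(x_2)\zeta(x_{2'})&\text{if }x_2\in A,\\
0&\text{otherwise.}\end{cases}$$
For a class function $f$, let $f^0$ agree with $f$ on the elements of odd order
and vanish elsewhere. We put
$$\Phi_\zeta=\sum_{\mu\in\Irr(A)}\zeta_\mu=|A|\,\zeta^0.$$
If $f$ is a generalized character of $H$, then
\begin{equation}\label{parity}
[f,\Phi_\zeta]=\frac{\zeta(1)}{|H:A|}\sum_{\KC}f(y_\KC)\,
\omega_{\bar\zeta}(\hat\KC),
\end{equation}
where $\KC$ runs over the classes of elements of odd order and $y_\KC\in\KC$. The
integer $|H:A|/\zeta(1)$ is odd. So two generalized characters that are congruent
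on the elements of odd order have inner products with $\Phi_\zeta$ of the same
parity.

\begin{lem}\label{odd}
Let $g$ be a witness for $\chi\in\Irr(G)$, and let $D\in\Syl_2(C_G(g))$. Suppose
that $H\le G$ is normalized by $D$ and contains every element of odd order of
$C_G(D)$, and that $A=D\cap H$ is central in $H$. Then $[\chi_H,\Phi_\zeta]$ is
odd for some $\zeta\in\Irr(H/A)$ of defect zero.
\end{lem}

\begin{proof}
Let $\KC=g^G$ and $Y=\KC\cap C_G(D)$, so that $g\in Y\subseteq H$. If $y\in Y$,
then $D$ is a Sylow $2$-subgroup of $C_G(y)$ and normalizes $C_H(y)$. Hence
$A\in\Syl_2(C_H(y))$.

Let $X$ be the union of the $H$-classes that meet $Y$. The group $D$ acts by
conjugation on $\KC$ and on $X$, with fixed point set $Y$ in both cases. The
function $x\mapsto\chi(gx)$ is constant on its orbits. Therefore
$$0\not\equiv\chi(g)\omega_\chi(\hat\KC)=\sum_{x\in\KC}\chi(gx)
\equiv\sum_{x\in X}\chi(gx)
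=\sum_{\psi\in\Irr(H)}[\chi_H,\psi]\,\psi(g)\,\omega_\psi(\hat X).$$
The residue of $\omega_\psi(\hat X)$ depends only on the block of $\psi$. So there
is a block $b$ of $H$ for which this residue is nonzero and
$\sum_{\psi\in\Irr(b)}[\chi_H,\psi]\psi(g)\not\equiv0$. All the classes in $X$
have the central subgroup $A$ as defect group. By the Min--Max Theorem, so does
$b$. If $\zeta$ corresponds to $b$, the last sum equals
$[\chi_H,\Phi_\zeta]\,\zeta(g)$.
\end{proof}

\section{Realizing the Fields in $\mathcal F_2$}

Theorem B follows from Theorem A and the next result. The group is the one used in
\cite[Section 5]{NRTV}.

\begin{thm}
Every $E\in\mathcal F_2$ is the field of values of an irreducible character of
height zero.
\end{thm}

\begin{proof}
Let $n=2^am$ be the conductor of $E$, with $m$ odd. Let $H=\Gal(\Q_n/E)$ act on
the group $C$ of $n$-th roots of unity, and put $G=C\rtimes H$. If
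$\lambda\in\Irr(C)$ is faithful, then $\chi=\lambda^G$ is irreducible. An
automorphism of $\Q_n$ fixes $\chi$ if and only if it maps $\lambda$ into its
$H$-orbit, that is, if and only if it lies in $H$. Thus $\Q(\chi)=E$.

Since $E\in\mathcal F_2$, the group $H$ acts faithfully on the subgroup $M\le C$
of order $m$. So $[\chi_M,\lambda_M]=1$, and hence $\chi(g)\not\equiv0$ for some
$g\in M$. As $|g^G|$ divides $|H|=\chi(1)$, this $g$ is a witness by \eqref{ineq}.
\end{proof}

\section{The Reduction}

\begin{thm}\label{reduction}
If Theorem \ref{main} holds for quasi-simple groups, then it holds for all finite
groups.
\end{thm}

\begin{proof}
We use induction on $|G|$, and may assume that $G\neq1$. Let $\chi\in\Irr(G)$ be
$\sigma$-fixed, with witness $g$. Let $N$ be a maximal normal subgroup of $G$, and
let $\theta\in\Irr(N)$ lie under $\chi$.

\smallskip\noindent
{\sl Step 1. We may assume that $\theta$ is $G$-invariant and fixed by $\sigma$
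and $\tau$.}
\smallskip

Let $T$ be the stabilizer of $\theta$, and let $\psi\in\Irr(T|\theta)$ induce
$\chi$. Since $\theta^\sigma$ also lies under $\chi$, we have
$\theta^\sigma=\theta^x$ for some $x\in G$. Then $x$ normalizes $T$, and
$\psi^\sigma=\psi^x$ by the uniqueness of the Clifford correspondent. Galois action
commutes with conjugation, so $k=|T\langle x\rangle:T|$ is the length of the
$\langle\sigma\rangle$-orbit of $\theta$. In particular, $k$ is a power of $2$.

The character $\eta=\psi^{T\langle x\rangle}$ vanishes outside $T$, and
$\eta_T=\sum_{j=0}^{k-1}\psi^{\sigma^j}$. Thus $\eta(y)=k\psi(y)$ for $y\in T$ of
odd order. Since $\eta^G=\chi$ and $\chi(g)\not\equiv0$, formula \eqref{ind}
forces $k=1$. Hence $\sigma$ fixes $\theta$ and $\psi$, and both have height zero
by Lemma \ref{ht0}. By induction, $\theta^\tau=\theta$. If $T<G$, then also
$\psi^\tau=\psi$, and so $\chi^\tau=\chi$.

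\smallskip\noindent
{\sl Step 2. We may assume that $G/N$ is not abelian.}
\smallskip

Suppose that $G/N$ has prime order. Then $\chi$ and $\chi^\tau$ both extend
$\theta$, so $\chi^\tau=\lambda\chi$ for a unique $\lambda\in\Irr(G/N)$. If $|G:N|$
is odd, then $\tau$ fixes $\lambda$, and $\chi^{\tau^j}=\lambda^j\chi$ for all
$j$. So the order of $\lambda$ is a power of $2$, and $\lambda=1$.

If $|G:N|=2$, then $g\in N$, and \eqref{ineq} gives
$|g^N|_2\ge\theta(1)_2=|g^G|_2$. Therefore $C_G(g)\not\le N$, and $\lambda=1$ by
Lemma \ref{det}(ii).

\smallskip\noindent
{\sl Final Step.}
Let $\pi\colon S\to G/N$ be the universal covering of the simple group $G/N$, and
let
$$\hat G=\{(x,y)\in G\times S\mid xN=\pi(y)\}.$$
This is a central extension of $G$. We regard $\chi$ as a character of $\hat G$,
where it has a witness $\hat g$ by Lemma \ref{ht0}(iii). Identifying $N$ with
$N\times1$, we have $\hat G/N=S$. The Schur multiplier of $S$ is trivial, so
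$\theta$ has an extension $\hat\theta\in\Irr(\hat G)$ by \cite[Theorem 11.7]{I}.
This extension is unique because $S$ is perfect, and so it is fixed by $\sigma$
and $\tau$. By Gallagher's theorem, $\chi=\hat\theta\beta$ for a unique
$\beta\in\Irr(S)$. Hence $\beta^\sigma=\beta$.

Let $h=\hat gN\in S$. Since $\chi(\hat g)\not\equiv0$, we have
$\hat\theta(\hat g)\not\equiv0$ and $\beta(h)\not\equiv0$. The restriction of
$\hat\theta$ to $N\langle\hat g\rangle$ is irreducible, so
$\theta(1)_2\le|\hat g^N|_2$ by \eqref{ineq}. Also $|\hat g^N|\,|h^S|$ divides
$|\hat g^{\hat G}|$, because $NC_{\hat G}(\hat g)/N\le C_S(h)$. Therefore
$$|h^S|_2\le\chi(1)_2/\theta(1)_2=\beta(1)_2,$$
and $h$ is a witness for $\beta$ by \eqref{ineq}. By hypothesis $\beta^\tau=\beta$,
and so $\chi^\tau=\chi$.
\end{proof}

\section{Theorem A for Quasi-simple Groups}

By Theorem \ref{reduction}, the following result completes the proof of Theorems A
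and B.

\begin{thm}\label{qs}
Theorem \ref{main} holds if $G$ is quasi-simple.
\end{thm}

We first deal with characteristic $2$, the alternating groups and a finite list of
further groups. For Schur multipliers we refer to \cite{Atlas}. Algebraic groups
are written in bold type, and $F$ is a Steinberg endomorphism.

\begin{thm}\label{char2}
Theorem \ref{main} holds if $G$ is quasi-simple and
$G/O_2(G)=\bG^F\not\cong F_4(2)$, where $\bG$ is simple and simply connected in
characteristic $2$.
\end{thm}

\begin{proof}
Every block of $\bG^F$ has defect zero or maximal defect \cite{Hum}. By
\cite[Theorem 9.10]{N2}, a defect group of the block of $\chi$ is therefore either
$O_2(G)$ or a Sylow $2$-subgroup. Since $O_2(G)$ has exponent at most $4$, Lemma
\ref{exp4} settles the first case. In the second case $\chi(1)$ is odd. As
$\det\chi=1$, it follows that $O_2(G)\le\ker\chi$, and we may take $G=\bG^F$.

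Let $\bG\le\tilde\bG$ be a regular embedding, and let
$\tilde\chi\in\Irr(\tilde\bG^F)$ lie over $\chi$. The index $|\tilde\bG^F:G|$ is
odd. So $\tilde\chi(1)$ is odd, and $\tilde\chi_G$ has an odd number of irreducible
constituents. If $\tau$ fixes $\tilde\chi$, it fixes one of these constituents, and
hence all of them, since they are conjugate. So it suffices to show that
$\tilde\chi^\tau=\tilde\chi$.

The finite tori of $\tilde\bG^F$ have odd order, so $\tau$ fixes all
Deligne--Lusztig characters. Thus $\tilde\chi$ and $\tilde\chi^\tau$ have the same
multiplicity in each of them, and lie in the same series $\EC(\tilde\bG^F,s)$. By
Jordan decomposition \cite[Theorem 2.6.4]{GM}, they correspond to unipotent
characters $\rho$ and $\rho'$ of $C_{\tilde\bG^*}(s)^F$, of odd degree and with
equal multiplicities in all Deligne--Lusztig characters. If $\rho$ is trivial, then
it is a linear combination of Deligne--Lusztig characters, and $\rho'=\rho$.

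In characteristic $2$, a nontrivial unipotent character of odd degree requires a
factor of type $B_n(2)=C_n(2)$, $G_2(2)$, $F_4(2)$, ${}^2B_2(2)$ or ${}^2F_4(2)$,
by \cite[Theorem 6.8]{M1}. So if $\rho$ is nontrivial, our hypotheses force
$G\cong\Sp_{2n}(2)$. Then $C_{\tilde\bG^*}(s)$ has only classical components, and
its unipotent characters are determined by their multiplicities in the
Deligne--Lusztig characters \cite[Proposition 6.3]{DM1}. Again $\rho'=\rho$.
\end{proof}

\begin{thm}\label{alt}
Theorem \ref{main} holds if $G$ is the universal covering group of ${\sf A}_n$,
$n\ge5$.
\end{thm}

\begin{proof}
Let $z$ be the central involution of $G$, and assume first that $z\in\ker\chi$. If
$n=6$ or $7$, then the Sylow $2$-subgroups of $G/\langle z\rangle$ have exponent
$4$, and we use \eqref{tau}. Otherwise $\chi\in\Irr({\sf A}_n)$. The
${\sf S}_n$-class of an element $x\in{\sf A}_n$ of even order does not split in
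${\sf A}_n$, and it contains $x_2^5x_{2'}$. So \eqref{tau} applies again.

Now let $\chi(z)=-\chi(1)$. Let $g$ be a witness, with image $\bar g\in{\sf A}_n$.
Suppose that $\bar g$ has four cycles of the same length $k\ge1$. Then $\bar g$ is
centralized by a four-group permuting these cycles regularly, whose involutions are
products of $2k$ disjoint transpositions. As $k$ is odd, they lift to elements of
order $4$. So the four-group lifts to a quaternion group $Q$ with $z\in Q'$. As in
the proof of Lemma \ref{ht0}(iii), $Q$ centralizes $g$. This contradicts Lemma
\ref{det}(i).

Hence $C_{{\sf S}_n}(\bar g)$ is a direct product of groups $C_k\wr{\sf S}_j$ with
$k$ odd and $j\le3$, and its Sylow $2$-subgroups are elementary abelian. Those of
$C_G(g)$ then have exponent at most $4$. We conclude by Lemmas \ref{witness} and
\ref{exp4}.
\end{proof}

\begin{pro}\label{tables}
Theorem \ref{main} holds if $G$ is quasi-simple and $G/Z(G)$ is sporadic or one of
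${}^2F_4(2)'$, $F_4(2)$, $\PSU_4(3)$, $\Omega_7(3)$, $G_2(3)$.
\end{pro}

\begin{proof}
By Lemma \ref{ht0}(iii) we may assume that $Z(G)$ is cyclic. The ordinary character
tables of these groups are in \cite{Atlas,GAP}, and they determine both heights and
fields of values. One has to see that every character of height zero is either
$2$-rational or has $i\in\Q_m(\chi)$, where $m$ is the odd part of $c(\chi)$. This
is the finite check mentioned in the Introduction, which was carried out with
\cite{GAP} in \cite[Section 7]{NRTV}.
\end{proof}

We come to the main case. Until the proof of Theorem \ref{qs}, $\bG$ is any
connected reductive group in odd characteristic $r$, with Frobenius endomorphism $F$
and dual group $\bG^*$. We write $G=\bG^F$, $L=\bL^F$, and so on. If $t\in\bG$ is a
$2$-element, then $t$ is semisimple, $C^\circ_\bG(t)$ is reductive, and
$C_\bG(t)/C_\bG^\circ(t)$ is a $2$-group \cite[Proposition 13.16]{CE}.

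For an $F$-stable Levi subgroup $\bL$, let $R_\bL^\bG$ and $\sR_\bL^\bG$ denote
Lusztig induction and restriction. They are adjoint, and they preserve generalized
characters. We omit the parabolic subgroup from the notation; on passing to a
connected reductive subgroup containing $\bL$, we intersect the parabolic subgroup
with it. We use four standard facts.

\begin{enumerate}[(L1)]
\item (\cite[Proposition 12.2]{DM2}.) Let $x\in L$ have semisimple part $v$ and
unipotent part $w$. For every class function $f$ of $G$,
$$\sR_\bL^\bG f(x)=\sum_u c(u,w)f(vu),$$
where $u$ runs over the unipotent elements of $C^\circ_\bG(v)^F$, and $c$ is a
rational-valued function depending only on $C^\circ_\bL(v)\le C^\circ_\bG(v)$. In
particular, $\sR_\bL^\bG$ commutes with Galois automorphisms, with $f\mapsto f^0$,
and with translation by elements of $Z(\bG)^F$. Also, if $\bH\le\bG$ is $F$-stable,
connected and reductive, and contains $\bL$ and $C^\circ_\bG(v)$, then
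\begin{equation}\label{local}
\sR_\bL^\bG f(x)=\sR_\bL^\bH(f_H)(x).
\end{equation}

\item (\cite[Section 2.6 and Proposition 3.3.20]{GM}.) Each $\chi\in\Irr(G)$ lies
in a unique Lusztig series $\EC(G,s)$. We put $e(\chi)=o(s)_2$. There is an
$F$-stable maximal torus $\bT$ with $\sR_\bT^\bG\chi\neq0$, and the constituents of
any $\sR_\bT^\bG\chi$ have order $o(s)$. If $\psi$ is an irreducible constituent of
$\sR_\bL^\bG\chi$, then $e(\psi)=e(\chi)$.

\item (\cite[Theorem 3.3.22]{GM}.) If $C_{\bG^*}(s)\le\bL^*$, then $R_\bL^\bG$
induces, up to sign, a bijection $\EC(L,s)\to\EC(G,s)$. It multiplies degrees by
$|G:L|_{r'}$.

\item (\cite[Theorem 21.14]{CE}.) If all simple components of $\bG$ have type $A$,
$B$, $C$ or $D$, then the unipotent characters of $G$ lie in the principal block.
\end{enumerate}

By (L1) and (L2), if $z\in Z(\bG)^F$ is a $2$-element, then
$z^{e(\chi)}\in\ker\chi$.

A semisimple element $t\in\bG$ is \emph{isolated} if
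$Z^\circ(C^\circ_\bG(t))\le Z(\bG)$.

\begin{lem}\label{isolated}
Let $t\in G$ be an isolated $2$-element.
\begin{enumerate}
\item If $t\notin Z(\bG)$, then $C^\circ_\bG(t)$ has a simple component of type
$A_1$, $A_3$, $A_7$, $B$, $C$ or $D$.
\item We have $t^4=z^2$ for some $2$-element $z\in Z(\bG)^F$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider first a simple adjoint group, with highest root $\sum n_j\alpha_j$ and
fundamental coweights $\varpi_j$. A nontrivial isolated element is conjugate to
some $\varpi_j(\xi)$, where $\xi$ has order $n_j>1$. The diagram of its connected
centralizer is the extended Dynkin diagram with the node $j$ removed (see
\cite{Bon}). For $2$-elements this leaves the following possibilities, and (i)
follows.
$$\begin{array}{c|l|l}
&n_j=2&n_j=4\\ \hline
B_n,\ C_n,\ D_n&D_kB_{n-k},\ C_kC_{n-k},\ D_kD_{n-k}&\\
G_2&A_1A_1&\\
F_4&C_3A_1,\ B_4&A_3A_1\\
E_6&A_5A_1&\\
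E_7&D_6A_1,\ A_7&A_3A_3A_1\\
E_8&E_7A_1,\ D_8&A_7A_1,\ D_5A_3
\end{array}$$
In type $E_7$ the center has order at most $2$, and the coweight with $n_j=4$ lies
in the coroot lattice. So isolated $2$-elements have order dividing $4$ in every
simple group of type $F_4$, $E_7$ or $E_8$. In the other types their squares are
central.

Write $\bG=\bG_1\bG_2$, where $\bG_1$ is the product of the components of type
$F_4$, $E_7$ or $E_8$, and $\bG_2$ is the product of the other components and
$Z^\circ(\bG)$. Both factors are $F$-stable, and $\bG_1\cap\bG_2$ is central of
exponent at most $2$. Write $t=t_1t_2$ accordingly. Then $t_1$ and $t_2$ are
$2$-elements, $t_1^4=1$, and $z=t_2^2$ is central. Since
$F(t_2)\in t_2(\bG_1\cap\bG_2)$, we have $F(z)=z$. Finally, $t^4=z^2$.
\end{proof}

The next theorem holds for characters of any height.

\begin{thm}\label{fixed}
If $\chi\in\Irr(G)$ and $e(\chi)\le2$, then $\chi^\tau=\chi$.
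\end{thm}

\begin{proof}
Let $t\in G$ be a $2$-element, and let $y\in C_G(t)$ have odd order. By
\eqref{tau}, we must show that $\chi(t^5y)=\chi(ty)$.

The $F$-stable Levi subgroup $\bL=C_\bG(Z^\circ(C^\circ_\bG(t)))$ contains
$C^\circ_\bG(t)$. So it contains $t$, $y$, and the connected centralizers of the
semisimple parts of $ty$ and $t^5y$. By \eqref{local} with $\bH=\bL$, the function
$f=\sR_\bL^\bG\chi$ agrees with $\chi$ at $ty$ and at $t^5y$. Now $t$ is isolated in
$\bL$, so $t^4=z^2$ for a $2$-element $z\in Z(\bL)^F$. Every irreducible
constituent $\psi$ of $f$ has $e(\psi)\le2$, and hence has $z^2$ in its kernel.
Thus $f(t^5y)=f(ty)$.
\end{proof}

It remains to bound $e(\chi)$ for the characters in Theorem \ref{main}. We shall
compare $\chi$ with a character of central defect, for which $e$ is easily found.

\begin{lem}\label{central}
Let $A\le Z(\bG)^F$ be a $2$-group, and let $\zeta\in\Irr(G/A)$ have defect zero.
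Then $e(\zeta_\mu)=o(\mu)$ for all $\mu\in\Irr(A)$.
\end{lem}

\begin{proof}
Choose $\bT$ with $\sR_\bT^\bG\zeta\neq0$, and write $T=T_2\times T_{2'}$. Let
$t\in T_2$ and $y\in T_{2'}$. By (L1), $\sR_\bT^\bG\zeta_\mu(ty)$ equals
$\mu(t)\,\sR_\bT^\bG\zeta(y)$ if $t\in A$, and is zero otherwise. So
$$\sR_\bT^\bG\zeta_\mu=\mu^{T_2}\times f$$
for a nonzero class function $f$ of $T_{2'}$ that does not depend on $\mu$. Taking
$\mu=1$, we see from (L2) that all the characters in $\Irr(T_2/A)$ have the same
order. Hence $T_2=A$, and the result follows from (L2).
\end{proof}

\begin{lem}\label{levi}
Let $A$ be a $2$-subgroup of $G$ contained in a torus of $\bG$. Let
$\bH=C^\circ_\bG(A)$, and let $\zeta\in\Irr(H/A)$ have defect zero. Then there is an
$F$-stable Levi subgroup $\bL$ of $\bG$, with $\bL\le\bH$, such that for any choice
of parabolic subgroup $\zeta=\pm R_\bL^\bH\lambda$ for some $\lambda\in\Irr(L/A)$ of
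defect zero.
\end{lem}

\begin{proof}
The group $\bH$ is reductive of maximal rank, and $A\le Z(\bH)$. By Lemma
\ref{central}, $\zeta\in\EC(H,s)$ with $s$ of odd order. Let $\bL^*$ be the smallest
Levi subgroup of $\bH^*$ containing $C_{\bH^*}(s)$. It is $F$-stable, and we take
$\bL\le\bH$ dual to it. By (L3), $\zeta=\pm R_\bL^\bH\lambda$, where
$\lambda\in\EC(L,s)$ and $\lambda(1)_2=|L:A|_2$. Also $A\le\ker\lambda$, since
$e(\lambda)=1$. What must be shown is that $\bL$ is a Levi subgroup of $\bG$, and
not only of $\bH$.

Let $\bM=C_\bG(Z^\circ(\bL))$. This is a Levi subgroup of $\bG$, and
$\bL=C^\circ_\bM(A)$. Suppose that $\bL\neq\bM$. Choose $A_0<A$ maximal such that
$\bM_0=C^\circ_\bM(A_0)$ differs from $\bL$, and let $a\in A\setminus A_0$. Then
$\bL=C^\circ_{\bM_0}(a)$, and $a$ is isolated and not central in $\bM_0$. Let $\bK$
be the product of the simple components of $\bL$ of type $A_1$, $A_3$, $A_7$, $B$,
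$C$ or $D$. It is $F$-stable and normal in $\bL$, and $\bK\ne1$ by Lemma
\ref{isolated}(i).

Let $\bar s$ be the image of $s$ under the dual surjection $\bL^*\to\bK^*$. The
center and the fundamental group of $\bK^*$ are $2$-groups, and all odd primes are
good for $\bK^*$. As $\bar s$ has odd order, $C_{\bK^*}(\bar s)$ is connected and is
a Levi subgroup \cite[Proposition 13.16]{CE}. Its preimage is a Levi subgroup of
$\bL^*$ containing $C_{\bH^*}(s)$. By the minimality of $\bL^*$, the element
$\bar s$ is central, and so $\bar s=1$.

The irreducible constituents of $\lambda_K$ lie in $\EC(K,\bar s)$, by the usual
compatibility of Lusztig series with restriction (see \cite[Section 15.1]{CE}). So
they lie in the principal block of $K$, by (L4). On the other hand, they have defect
zero as characters of $KA/A\nor L/A$. Hence the central subgroup $K\cap A$ is a
Sylow $2$-subgroup of $K$. This is impossible, because $K$ involves $\PSL_2(r)$.
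\end{proof}

\begin{thm}\label{order}
If $\chi\in\Irr(G)$ has height zero and $\chi^\sigma=\chi$, then $e(\chi)\le2$.
\end{thm}

\begin{proof}
Let $g$ be a witness for $\chi$, and let $D\in\Syl_2(C_G(g))$. Among the normal
subgroups of $D$ that are contained in a torus of $\bG$, choose $A$ maximal. Put
$\bH=C^\circ_\bG(A)$. Write $A=\langle a_1,\dots,a_k\rangle$, and define
$$\bG_0=\bG,\qquad\bG_j=C^\circ_{\bG_{j-1}}(a_j)\quad(1\le j\le k),$$
so that $\bG_k=\bH$.

\smallskip\noindent
{\sl Step 1. There is $\zeta\in\Irr(H/A)$ of defect zero with $[\chi_H,\Phi_\zeta]$
odd.}
\smallskip

We check the hypotheses of Lemma \ref{odd}. Certainly $D$ normalizes $H$, and
$A\le Z(H)$. An element of odd order that centralizes $A$ lies in each $\bG_j$, by
induction on $j$, and hence in $\bH$. Suppose that $A<D\cap H$. Since
$D\cap H\nor D$, there is $t\in(D\cap H)\setminus A$ with $tA\in Z(D/A)$. A maximal
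torus of $\bH$ containing $t$ also contains the central subgroup $A$. Then
$A\langle t\rangle$ contradicts the choice of $A$. So $D\cap H=A$, as required.

\smallskip
Take $\bL$ as in Lemma \ref{levi}, fix a parabolic subgroup of $\bG$ with Levi
complement $\bL$, and write $\zeta=\pm R_\bL^\bH\lambda$.

\smallskip\noindent
{\sl Step 2. The integer $[\sR_\bL^\bG\chi,\Phi_\lambda]$ is odd.}
\smallskip

Let $f_j=\sR_\bL^{\bG_j}(\chi_{G_j})$, a generalized character of $L$. Let $y\in L$
have odd order. Then $a_j$ is a power of the semisimple part of $a_jy$, and so
\eqref{local} gives $f_{j-1}(a_jy)=f_j(a_jy)$. The values of a generalized character
at $x$ and $x_{2'}$ are congruent, so
$$f_{j-1}(y)\equiv f_{j-1}(a_jy)=f_j(a_jy)\equiv f_j(y).$$
By \eqref{parity}, $[f_0,\Phi_\lambda]$ and $[f_k,\Phi_\lambda]$ have the same
parity. By (L1) and adjunction,
$$[f_k,\Phi_\lambda]=|A|\,[(f_k)^0,\lambda]
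=|A|\,[(\chi_H)^0,R_\bL^\bH\lambda]=\pm[\chi_H,\Phi_\zeta],$$
which is odd by Step 1.

\smallskip\noindent
{\sl Final Step.}
The integers $m_\mu=[\sR_\bL^\bG\chi,\lambda_\mu]$, for $\mu\in\Irr(A)$, have odd
sum. Now $\sigma$ fixes $\sR_\bL^\bG\chi$ and maps $\lambda_\mu$ to
$\lambda_{\mu^\sigma}$. So $m_\mu$ is constant on the $\langle\sigma\rangle$-orbits,
whose lengths are powers of $2$. Hence $m_\mu\neq0$ for some $\mu$ with
$\mu^\sigma=\mu$, that is, with $\mu^2=1$. By (L2) and Lemma \ref{central},
$$e(\chi)=e(\lambda_\mu)=o(\mu)\le2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{qs}]
By Lemma \ref{ht0}(iii), we may assume that $G$ is the universal covering group of
$G/Z(G)$. If $G$ is a Ree group ${}^2G_2(3^{2f+1})$, then its Sylow $2$-subgroups
are elementary abelian, and Lemma \ref{exp4} applies. Suppose that $G$ is not such a
group, and is not covered by Theorem \ref{char2}, Theorem \ref{alt} or Proposition
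\ref{tables}. By the Classification and the list of Schur multipliers, $G=\bG^F$ for
a simple, simply connected group $\bG$ in odd characteristic and a Frobenius
endomorphism $F$. Then $e(\chi)\le2$ by Theorem \ref{order}, and $\chi^\tau=\chi$ by
Theorem \ref{fixed}.
\end{proof}

\end{document}
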